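\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Indispensable binomials and few Gr\"obner bases]{The number of Gr\"obner bases needed to detect indispensable binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

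\begin{document}


\begin{abstract}
We determine how many reduced Gr\"obner bases must be intersected, in the worst case, to obtain exactly the indispensable binomials of a semigroup ideal in $r$ variables. The answer is $\log_2 r-\log_2\log_2 r+O(1)$; the previous bound was $r$. The upper bound comes from explicit term orders which depend only on a grading. The lower bound holds for a single numerical semigroup and arbitrary term orders. We also show that $k$ fixed term orders can serve all homogeneous semigroup ideals in $(k+O(\sqrt k))2^{k-2}$ variables, and no more.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A=\ba_1\N+\ldots+\ba_r\N$ be a cancellative commutative semigroup without nonzero units, and let $I_\A\subset\Bbbk[X_1,\ldots,X_r]$ be its ideal. A binomial of $I_\A$ is indispensable if every binomial generating set contains it, up to a scalar. These binomials decide whether $I_\A$ has a unique minimal binomial generating set, a question which arose in the study of Markov bases (\cite{Diaconis,Takemura}).

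An indispensable binomial lies in every reduced Gr\"obner basis of $I_\A$. For toric ideals, H. Ohsugi and T. Hibi proved in \cite{Ohsugi} that no other binomial lies in all the $r!$ lexicographic bases. I. Ojeda and A. Vigneron-Tenorio reduced this number to $r$, by taking one degree reverse lexicographic order for each choice of lowest variable (Theorem 13 in \cite{OV}). To our knowledge, this is the best bound in the literature. Other methods read the indispensable binomials from a generating set (\cite{CKT,CTV}), and the one in \cite{CTV} runs in polynomial time. They do not bound the number of bases to be intersected. That number, rather than running time, is the subject of this paper.

We prove that, in the worst case, it equals
$$\log r-\log\log r+O(1),$$
where all logarithms are to base $2$ (Corollary \ref{Cor main}). The same formula holds with the height of $I_\A$ in place of $r$, and no hypothesis on torsion is needed. For instance, four bases suffice for $r\leq10$, and ten suffice for $r\leq1687$.

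The combinatorial problem behind the upper bound is to find term orders such that each of any three pairwise coprime monomials of equal degree is the smallest of the three in one of the orders. If the monomials are variables, this is the problem of $3$-suitable permutations, for which about $\log\log r$ orders are needed (\cite{Spencer,HM}). As in those papers, we label the variables by sets of orders. The matching used to count the labels is a variant of the parenthesis matching of \cite{GK}. In the lower bound we use inclusion-exclusion in the way it is used for limited independence in \cite{Even}.

In Section \ref{S2} we construct $k$ term orders which work for $(k-O(\sqrt k))2^{k-2}$ variables (Theorem \ref{Th upper}). In Section \ref{S3} we show that no family of $k$ orders works for all homogeneous ideals in more than $(k+O(\sqrt k))2^{k-2}$ variables (Theorem \ref{Th universal}). In Section \ref{S4} we show that choosing the orders after seeing the ideal saves only a bounded number of bases in the worst case, even for numerical semigroups (Theorem \ref{Th numerical}). We do not determine the exact optimum for every $r$. The last section contains an example.

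\section{Preliminaries: Notation and a criterion}\label{S1}

Throughout, $\Bbbk$ is any field and $\A$ is a cancellative commutative semigroup with nonzero generators $\ba_1,\ldots,\ba_r$ and $\A\cap(-\A)=\{0\}$. A \emph{fiber} is the set of all $\bu\in\N^r$ with a given value of $\sum u_i\ba_i$. The ideal $I_\A$ is spanned by the binomials $X^\bu-X^\bv$ with $\bu,\bv$ in the same fiber. The differences $\bu-\bv$ form a lattice $L\subset\Z^r$, whose rank is the height of $I_\A$. Since $L\cap\N^r=\{0\}$, there is a vector $\bg$ of positive integers orthogonal to $L$. We call it a \emph{grading} of $\A$, and we call $\bg\cdot\bu$ the degree of $\bu$.

We write $[r]=\{1,\ldots,r\}$ and $|\bu|=\sum u_i$. Vectors are \emph{disjoint} if their supports are. Term orders are applied to exponent vectors, and binomials are considered up to sign. We use two known facts.
\begin{itemize}
\item $X^\bu-X^\bv$ is indispensable if, and only if, $\{\bu,\bv\}$ is a fiber and $\bu,\bv$ are disjoint (Corollary 7 in \cite{OV}; see also \cite{CKT}).
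\item A monomial is standard, that is, outside the initial ideal, if, and only if, it is the minimum of its fiber. The reduced Gr\"obner basis consists of the binomials $X^\bu-X^\bv$ such that $X^\bu$ is a minimal generator of the initial ideal and $\bv$ is the minimum of the fiber of $\bu$ (see \cite{Sturmfels}, Chapters 4 and 5).
\end{itemize}

\begin{definition}
Let $\prec_1,\ldots,\prec_k$ be term orders and let $\G_1,\ldots,\G_k$ be the corresponding reduced Gr\"obner bases of $I_\A$. The orders \emph{detect} $I_\A$ if $\G_1\cap\ldots\cap\G_k$ is the set of indispensable binomials. The least such $k\geq1$ is denoted by $\gamma(\A)$. The orders are \emph{universal for $\bg$} if they detect $I_\A$ for every $\A$ with grading $\bg$.
\end{definition}

\begin{lemma}\label{Lem criterion}
The orders $\prec_1,\ldots,\prec_k$ detect $I_\A$ if the following conditions hold in every fiber.
\begin{itemize}
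\item[(a)] If $\bu\neq\bv$, then $\bv\prec_j\bu$ for some $j$.
\item[(b)] If $\bu,\bv,\bw$ are nonzero and pairwise disjoint, then $\bw\prec_j\bu$ and $\bw\prec_j\bv$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\G_j$ is a binomial generating set, so it contains the indispensable binomials. Conversely, let $X^\bu-X^\bv$ lie in every $\G_j$. Then the proper divisors of $X^\bu$ and of $X^\bv$ are standard for all the orders. Suppose that $\bw\neq\bu$ lies in the same fiber and $u_i,w_i>0$. Then $\bu-\be_i\prec_j\bw-\be_i$ for all $j$, which contradicts (a). So $\bu$ is disjoint from all the other elements of the fiber, and likewise $\bv$. For every $j$, the minimum of the fiber is $\bu$ or $\bv$. Hence, by (b), the fiber has no third element.
\end{proof}

Both lower bounds rest on the following partial converse.

\begin{lemma}\label{Lem obstruction}
Let $\{\bu,\bv,\bw\}$ be a fiber with three pairwise disjoint elements. If $\bw$ is its minimum for none of $\prec_1,\ldots,\prec_k$, then these orders do not detect $I_\A$.
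\end{lemma}

\begin{proof}
A proper divisor of $X^\bu$ is alone in its fiber, since otherwise the fiber of $\bu$ would contain another element not disjoint from $\bu$. The same holds for $\bv$. Thus, for each $j$, one of $\bu,\bv$ is the minimum of the fiber and the other gives a minimal generator of the initial ideal. So $X^\bu-X^\bv\in\G_j$ for all $j$, although this binomial is not indispensable.
\end{proof}

\section{Combinatorial construction of the term orders}\label{S2}

We label the variables by sign vectors $s\in\{+,-\}^k$, which we compare lexicographically, with $+$ greater than $-$.

\begin{definition}
Let $s_1=+$. A partition of $[k]$ is \emph{admissible} for $s$ if, in every part, the first position carries a $+$ and some position carries a $-$. Let $m(s)$ be the largest number of parts of an admissible partition, with $m(+,\ldots,+)=0$. Set
$$\rho(k)=1+\sum_{s_1=+}m(s).$$
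\end{definition}

\begin{lemma}\label{Lem rho}
One has $\rho(k)\geq2^{k-1}$ and $\rho(k)\geq(k-1-2\sqrt{k-1})\,2^{k-2}$.
\end{lemma}

\begin{proof}
If $s$ contains a $-$, the partition with one part is admissible. This gives the first bound.

For the second, read $s$ from left to right and match each $-$ with the first unmatched $+$ before it, if there is one. Add all the unmatched positions to the pair containing $1$. The result is an admissible partition. Let $H\geq0$ be the maximum of the walk which starts at $0$ and reads $s_2,\ldots,s_k$, going up at each $-$ and down at each $+$. The number of unmatched minus signs is $\max(0,H-1)$. For uniformly random $s$, the reflection principle bounds the mean of $H$ by the mean absolute value of the endpoint of the walk, which is at most $\sqrt{k-1}$. The mean number of minus signs is $(k-1)/2$, and the bound follows.
\end{proof}

\begin{theorem}\label{Th upper}
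If $r\leq\rho(k)$, then for every vector $\bg$ of $r$ positive integers there are $k$ term orders which are universal for $\bg$.
\end{theorem}

\begin{proof}
We construct orders satisfying (a) and (b) of Lemma \ref{Lem criterion} for all monomials of equal degree. This property survives the deletion of variables, so we may assume $r=\rho(k)$.

For each $s$ with $m(s)>0$, fix an admissible partition with $m(s)$ parts. Name the variables $X_0$ and $X_{s,P}$, where $P$ runs over the parts for $s$. The variables with a given $s$ form the \emph{block} $s$. For $j\in[k]$, list the variables other than $X_0$ block by block, in decreasing order of $s$. Inside the block $s$, put first the variable $X_{s,P}$ with $j\in P$, and then the others in an order fixed in advance.

The order $\prec_j$ first compares degrees. Two distinct monomials of equal degree differ in some listed variable. Let $X_{s,P}$ be the first such variable in the $j$-th list. The monomial with the larger exponent of $X_{s,P}$ is declared larger if $s_j=+$, and smaller if $s_j=-$. Since $\bg$ is positive, this is a term order.

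Let $\bu\neq\bv$ have equal degree, and let $s$ be the first block in which they differ. Define $\sigma(\bu,\bv)\in\{+,-\}^k$ to have a $+$ in position $j$ exactly when $\bv\prec_j\bu$. All the indices $j$ in one part $P$ list the block $s$ in the same way. So $\sigma(\bu,\bv)$ agrees on $P$ with either $s$ or $-s$. Every part contains both signs, and (a) follows. Every part begins with a $+$, and therefore
\begin{equation}\label{eq lex}
\sigma(\bu,\bv)\leq s.
\end{equation}

Now let $\bu,\bv,\bw$ be nonzero, pairwise disjoint and of equal degree. Let $s$ be the first block which meets one of their supports. There are three cases.

If some $X_{s,P}$ divides $X^\bw$, choose $j\in P$ with $s_j=-$. This variable comes first in its block in the $j$-th list, so $\bw\prec_j\bu,\bv$.

If the block $s$ meets the supports of $\bu$ and $\bv$ but not that of $\bw$, then $\bw\prec_1\bu,\bv$, because $s_1=+$.

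Finally, suppose that it meets only the support of $\bu$, say. Then $\bw\prec_j\bu$ whenever $s_j=+$. The vectors $\bw$ and $\bv$ first differ in a later block, so \eqref{eq lex} gives $\sigma(\bw,\bv)<s$. At the first position $j$ where these two sign vectors differ, $s_j=+$ and $\bw\prec_j\bv$. This proves (b).
\end{proof}

The number of variables can be replaced by twice the height.

\begin{corollary}\label{Cor height}
Let $c$ be the height of $I_\A$. If $\min(r,2c)\leq\rho(k)$, then $\gamma(\A)\leq k$. In particular, $\gamma(\A)\leq\lceil\log r\rceil+1$ and, for $c\geq2$,
$$\gamma(\A)\leq\log c-\log\log c+O(1).$$
\end{corollary}

\begin{proof}
We may assume $0<2c\leq\rho(k)$. The space $L_\R=L\otimes\R$ contains no nonzero nonnegative vector, so the coordinate functions positively span its dual. A positive spanning set of a space of dimension $c$ contains one with at most $2c$ elements (Steinitz's theorem; see \cite{Davis}). So there is $Y\subset[r]$, with $|Y|\leq2c$, in which every nonzero vector of $L_\R$ has both a positive and a negative entry. Hence restriction to $Y$ is injective on $L$, and its image is orthogonal to a vector of positive integers.

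Take the orders of Theorem \ref{Th upper} for this grading of the variables in $Y$, and break ties lexicographically in the remaining variables. Distinct elements of a fiber restrict to distinct vectors of equal degree, and disjoint ones remain disjoint. So (a) and (b) hold. The two estimates follow from Lemma \ref{Lem rho}.
\end{proof}

\section{Optimality of universal families}\label{S3}

In this section the grading is $(1,\ldots,1)$, and $\prec_1,\ldots,\prec_k$ are universal for it. For $S\subset[r]$, let $\Delta_S$ be the simplex of nonnegative real vectors supported in $S$ with sum $1$. Let $H_S$ be the space of real vectors supported in $S$ with sum $0$.

\begin{lemma}\label{Lem realize}
Let $\bu,\bv,\bw\in\Delta_{[r]}$ be pairwise disjoint, with at least two elements in each of the supports of $\bv$ and $\bw$. Then there is a fiber $\{\bu',\bv',\bw'\}$ of a homogeneous toric ideal, with the same three supports and of some degree $p$, such that $(\bu',\bv',\bw')/p$ is as close as we wish to $(\bu,\bv,\bw)$.
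\end{lemma}

\begin{proof}
Choose such approximations in $\N^r$ with $p$ a large prime. Let $L$ be the set of integer points in the plane spanned by $\bu'-\bw'$ and $\bv'-\bw'$, and let $\A$ be the image of $\N^r$ in $\Z^r/L$. An element of the fiber of $\bw'$ is a convex combination of $\bu',\bv',\bw'$. The vectors $\bv'$ and $\bw'$ are primitive, because $p$ is prime. So their coefficients are integers, and the element is one of the three vectors.
\end{proof}

This already shows that the bound of \cite{OV} is optimal within its class of orders when $r\geq5$. Given fewer than $r$ degree reverse lexicographic orders, some $X_i$ is the lowest variable of none. Take $\{i\}$ as one support, and divide the other indices between the other two. The power of $X_i$ is then never the minimum, and Lemma \ref{Lem obstruction} applies.

Represent each $\prec_j$ by a real matrix (\cite{Robbiano}). For $|S|\geq2$, let $f_j^S$ be the first row which is not constant on $S$, regarded both as a function on $[r]$ and as a linear form. If $\bu,\bv\in\N^r$ are supported in $S$, have equal degree and satisfy $f_j^S(\bu-\bv)>0$, then $\bv\prec_j\bu$. If $S'\subset S$, then either $f_j^S$ is constant on $S'$ or $f_j^{S'}=f_j^S$.

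Let $C\subset[r]$ have at least $2k+4$ elements. Any $k+2$ of them support a nonzero vector of $H_C$ annihilated by $f_1^C,\ldots,f_k^C$. Adding two disjoint vectors of this kind, we get $\bz\in H_C$ with at least two positive and two negative entries, such that $f_j^S(\bz)=0$ for all $j$ and all $S\supset C$. We call $\bc=\bz_+/|\bz_+|\in\Delta_C$ a \emph{center} of $C$. Here $\bz_+$ is the positive part of $\bz$.

\begin{lemma}\label{Lem key}
Let $\bc$ be a center of $C$, and let $C\subset S'\subset S$. If $\bu\in\Delta_{S\setminus C}$ and $\by\in H_{S'}$ are disjoint, then there is $j$ with $f_j^S(\bu-\bc)\geq0$ and $f_j^{S'}(\by)\leq0$.
\end{lemma}

\begin{proof}
Suppose not. For small $\varepsilon>0$, let $\bw,\bv\in\Delta_{S'}$ be the normalized positive and negative parts of $\bz+\varepsilon\by$. Then $\bw$ is close to $\bc$, and $f_j^{S'}(\bw-\bv)$ has the sign of $f_j^{S'}(\by)$. Hence, for every $j$, either $f_j^S(\bu-\bw)<0$ or $f_j^{S'}(\bw-\bv)>0$. These inequalities persist for the approximations in Lemma \ref{Lem realize}. So $\bw'$ is never the minimum of its fiber, and Lemma \ref{Lem obstruction} contradicts universality.
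\end{proof}

Set $b=\lceil2^k/k\rceil$. We say that $j$ is \emph{spread} on $S$ if every level set of $f_j^S$ misses more than $b$ elements of $S$.

\begin{lemma}\label{Lem spread}
For large $k$, at most $2\log k+1$ indices are spread on any given $S$.
\end{lemma}

\begin{proof}
Suppose that $q\geq1$ indices are spread on $S$, so that $|S|>b$. Put $m=\lfloor b/(k+1)\rfloor-3$ and $S_1=S$. Write $f_j^t$ for $f_j^{S_t}$ and $f^t=(f_1^t,\ldots,f_k^t)$. For $t\leq m$, choose $T_t\subset S_t$ with at most $k+1$ elements such that $f^t(H_{T_t})=f^t(H_{S_t})$, and put $S_{t+1}=S_t\setminus T_t$. The set $C=S_{m+1}$ has at least $2k+4$ elements. Let $\bc$ be a center of it.

No $f_j^t$ is constant on $T_t$. So there is $\bp_t\in\Delta_{T_t}$ with $f_j^t(\bp_t-\bc)\neq0$ for all $j$. For $t<m$, let $\bu_t=(1-\varepsilon)\bp_m+\varepsilon\bp_t$, with $\varepsilon>0$ small. Then no entry of $f^t(\bu_t-\bc)$ vanishes. If $j$ is spread on $S$, then $f_j^t=f_j^m$. So the $j$-th entry has the sign of $f_j^m(\bp_m-\bc)$, whatever $t$ is.

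If $m-1>2^{k-q}$, two times $t<t'<m$ give the same signs. Choose $\by\in H_{T_{t'}}$ with $f^{t'}(\by)=f^{t'}(\bu_{t'}-\bc)$. Then $\bu_t$ and $\by$ contradict Lemma \ref{Lem key} for the sets $S_{t'}\subset S_t$. Therefore $2^{k-q}\geq m-1\geq2^k/(2k^2)$.
\end{proof}

\begin{theorem}\label{Th universal}
If $k$ term orders in $r$ variables are universal for $(1,\ldots,1)$, then
$$r\leq\big(k+\sqrt k+O(\log k)\big)\,2^{k-2}.$$
\end{theorem}

\begin{proof}
Repeating orders if necessary, we may assume that $k$ is large. We may also assume $r\geq(k+2)b$. We construct a chain $[r]=S_1\supset S_2\supset\ldots$ and again write $f_j^t=f_j^{S_t}$. Let $J_t$ be the set of indices which are not spread on $S_t$. For $j\in J_t$, let $\beta_j^t$ be the value which $f_j^t$ takes at all but at most $b$ elements of $S_t$.

As long as $|S_t|\geq(k+2)b$, choose $\bp_t\in\Delta_{S_t}$ such that
$$M_t=\{j\in J_t\mid f_j^t(\bp_t)<\beta_j^t\}$$
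is maximal under inclusion. By Carath\'eodory's theorem, we may take $\bp_t$ with at most $|M_t|+1$ nonzero entries. Let $T_t$ consist of its support together with, for each $j\notin J_t$, two elements of $S_t$ at which $f_j^t$ differs. Put $S_{t+1}=S_t\setminus T_t$. Each step removes at most $2k+1$ elements, and the process stops at a set $S_{m+1}$ with
$$(k+2)b-2k-1\leq|S_{m+1}|<(k+2)b.$$

Let $C$ be the set of elements of $S_{m+1}$ at which $f_j^{m+1}=\beta_j^{m+1}$ for all $j\in J_{m+1}$. Then $|C|\geq|S_{m+1}|-kb\geq2k+4$. If $j\in J_t$, then $f_j^t$ takes the value $\beta_j^t$ on all of $C$. This is clear when $f_j^t$ is constant on $S_{m+1}$. Otherwise $f_j^{m+1}=f_j^t$, so $j\in J_{m+1}$, and $\beta_j^{m+1}=\beta_j^t$ because $|S_{m+1}|>2b$. Thus a center $\bc$ of $C$ satisfies $f_j^t(\bc)=\beta_j^t$ for all $j\in J_t$.

Choose $\bu_t\in\Delta_{T_t}$ close to $\bp_t$, with $f_j^t(\bu_t-\bc)\neq0$ for $j\notin J_t$. Then choose $\bu_t'\in\Delta_{S_t}$ close to $\bu_t$, with $f_j^t(\bu_t'-\bc)\neq0$ for all $j$. Set
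$$N_t=\{j\mid f_j^t(\bu_t'-\bc)<0\}.$$
By maximality, $N_t\cap J_t=M_t$. Hence $f_j^t(\bu_t-\bc)<0$ for all $j\in N_t$.

Suppose that $t<t'$ and that $N_{t'}$ is $N_t$ or its complement. For one of the vectors $\by=\pm(\bu'_{t'}-\bc)\in H_{S_{t'}}$, we have $f_j^{t'}(\by)>0$ for all $j\notin N_t$. Then $\bu_t$ and $\by$ contradict Lemma \ref{Lem key}. So the sets $N_t$ are distinct and $m\leq2^{k-1}$. Consequently,
$$\sum_{t\leq m}|N_t|\leq\frac{mk}2+\sum_{N\subset[k]}\max\Big(0,|N|-\frac k2\Big)\leq(k+\sqrt k)\,2^{k-2}.$$
Finally, $r<(k+2)b+\sum_t|T_t|$, and $|T_t|\leq|N_t|+4\log k+3$ by Lemma \ref{Lem spread}.
\end{proof}

Theorems \ref{Th upper} and \ref{Th universal}, together with Lemma \ref{Lem rho}, give the following.

\begin{corollary}
The largest $r$ which admits $k$ universal orders for $(1,\ldots,1)$ is $(k+O(\sqrt k))2^{k-2}$. Hence the least number $U(r)$ of such orders satisfies
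$$2-o(1)\leq U(r)-\log r+\log\log r\leq3+o(1).$$
\end{corollary}

\section{Optimality for a single numerical semigroup}\label{S4}

In the previous section the ideal was chosen after the orders. We now need one semigroup with enough three-element fibers to defeat every small family of orders, and we choose it at random. Let $r$ be large and set
\begin{gather*}
\ell=\lceil\log r\rceil,\quad d=\ell^{30},\quad\mu=\ell^{24},\quad h=\lceil d/10\rceil,\\
M=\lceil r^{6d/5}\rceil,\quad\Theta=2^{27},\quad\delta=2^{-50}.
\end{gather*}
The generators will be integers $a_1,\ldots,a_r\in(10M,11M]$. We write $\ba=(a_1,\ldots,a_r)$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. All estimates are uniform in the data introduced below.

A \emph{seed} is a triple of pairwise disjoint vectors $\bu_0,\bv_0,\bw_0\in\N^r$, possibly zero, with $|\bu_0|,|\bv_0|,|\bw_0|\leq20\ell^{28}$. Fix a seed and integer \emph{lengths} $d_1,d_2,d_3\in[0.99d,d]$. Let $\Omega$ be the set of words of $d_1+d_2+d_3$ distinct letters from $[r]$, none of them in the supports of the seed. We give $\Omega$ the uniform measure, with mean $\E_x$.

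Cut $x\in\Omega$ into three consecutive \emph{pieces} of lengths $d_1,d_2,d_3$, and let $\bu_1,\bv_1,\bw_1$ be the vectors counting their letters. Put $\bu=\bu_0+\bu_1$, $\bv=\bv_0+\bv_1$, $\bw=\bw_0+\bw_1$, and
$$\lambda(x)=\big(\ba\cdot(\bu-\bw),\,\ba\cdot(\bv-\bw)\big),\qquad K(x)=\int_{[-\Theta/M,\Theta/M]^2}e(\theta\cdot\lambda(x))\,d\theta.$$
The function $K$ is real and $|K|\leq4\Theta^2/M^2$. Let $\tau(x)=1$ if $\{\bu,\bv,\bw\}$ is a whole fiber of $a_1\N+\ldots+a_r\N$, and $\tau(x)=0$ otherwise.

\begin{lemma}\label{Lem random}
For large $r$, there are distinct integers $a_1,\ldots,a_r\in(10M,11M]$ with the following properties.
\begin{itemize}
\item[(i)] If $(10M,11M]$ is cut into $8\Theta$ equal intervals, each contains at least $r/(10\Theta)$ of the $a_i$.
\item[(ii)] For every seed, all lengths, and every $\varphi:\Omega\to[-1,1]$ which depends on at most $h+4$ positions of the word,
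$$M^2\,\big|\E_x\,\varphi\,(\tau-K)\big|\leq2^{-5d}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose the $a_i$ independently and uniformly. With probability tending to $1$, they are distinct and satisfy (i). Note that $\ba$ is orthogonal to $n$ given linearly independent vectors with probability at most $M^{-n}$. Fix a seed, lengths, and a set $P$ of $h+4$ positions.

We first compare $\tau$ with the indicator $1_{\lambda=0}$. Every $\by$ in the fiber of $\bw$ satisfies $|\by|\leq1.1|\bw|\leq1.15d$. The vectors $\bu,\bv,\bw$ are disjoint, and each has an entry equal to $1$. So they are the only points of $\N^r$ in their affine hull. For any other $\by\in\N^r$, the vectors $\bu-\bw$, $\bv-\bw$, $\by-\bw$ are therefore independent. This gives
\begin{equation}\label{eq fourth}
M^2\,\E_\ba|\tau(x)-1_{\lambda(x)=0}|\leq(r+1)^{1.15d}/M\leq r^{-d/25}.
\end{equation}

Next let $W=1_{\lambda=0}-K$. Thus $W(x)$ is the integral of $e(\theta\cdot\lambda(x))$ over the part of $[-1/2,1/2]^2$ outside $[-\Theta/M,\Theta/M]^2$. Let $x'$ be uniform among the words of $\Omega$ which agree with $x$ on $P$. Conditioning on the letters in $P$ and applying the Cauchy--Schwarz inequality, we get
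\begin{equation}\label{eq CS}
\Big(\E_\ba\sup_\varphi|\E_x\,\varphi W|\Big)^2\leq\E_{x,x'}\,\E_\ba\,W(x)W(x'),
\end{equation}
where $\varphi$ ranges over the functions into $[-1,1]$ which depend only on $P$. Let $n$ be the number of letters common to $x$ and $x'$.

Suppose that $n\leq d/2$. Then each of the six pieces has at least $d/3$ letters which occur nowhere else. With $\chi(t)=\E\,e(ta_1)$, independence gives
$$\big|\E_\ba\,e(\theta\cdot\lambda(x)+\theta'\cdot\lambda(x'))\big|\leq|\chi(\theta_1)\chi(\theta_2)\chi(\theta_1')\chi(\theta_2')|^{d/3}.$$
The integral of $|\chi|^{d/3}$ over $[-1/2,1/2]$ is at most that of $|\chi|^2$, which is $1/M$. Since $|\chi(t)|\leq1/(M|t|)$ there, its integral over $\Theta/M\leq|t|\leq1/2$ is at most $\Theta^{-d/3}/M$. Hence
$$|\E_\ba\,W(x)W(x')|\leq4\,\Theta^{-2d/3}M^{-4}.$$

For the remaining pairs we use $|W|\leq1_{\lambda=0}+4\Theta^2/M^2$. It gives $\E_\ba|W(x)W(x')|=O(M^{-\kappa})$, where $\kappa\geq2$ is the rank of the four vectors $\bu-\bw$, $\bv-\bw$, $\bu'-\bw'$, $\bv'-\bw'$. If $n<1.9d$, two pieces of $x'$ contain a letter not in $x$, so $\kappa=4$. If $n<2.9d$, at least one piece does, so $\kappa\geq3$. For a constant $\alpha\geq1/2$, the probability that $n\geq\alpha d$ is at most
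$$2^{3d}(4d/r)^{\alpha d-h-4}=r^{-(\alpha-0.1)d+o(d)}.$$
So the pairs with $n>d/2$ contribute to the right side of \eqref{eq CS} at most
$$M^{-4}r^{o(d)}\big(r^{-0.4d}+Mr^{-1.8d}+M^2r^{-2.8d}\big)=M^{-4}r^{-0.4d+o(d)}.$$

Together with \eqref{eq fourth}, this shows that the mean of $\sup_\varphi M^2|\E_x\,\varphi\,(\tau-K)|$ is $O(\Theta^{-d/3})=O(2^{-9d})$. By Markov's inequality, this supremum exceeds $2^{-5d}$ with probability $O(2^{-4d})$. There are at most $2^{3d}$ sets $P$, and at most $d^3(r+1)^{60\ell^{28}}=2^{o(d)}$ choices of seed and lengths. So (ii) holds with probability tending to $1$.
\end{proof}

We fix such $a_1,\ldots,a_r$. The next result completes any seed to a fiber, while avoiding a given small set of variables and changing a few given weights only slightly.

\begin{proposition}\label{Prop complete}
Let $r$ be large. Let a seed be given, and let $C\subset[r]$ avoid its supports and satisfy $|C|\geq(1-\delta)r$. Let $k\leq\ell$, and let $\nu_1,\ldots,\nu_k\in[-1,1]^r$ be supported in $C$, each with sum $0$. Then there are pairwise disjoint nonzero vectors $\bu_1,\bv_1,\bw_1\in\N^r$, supported in $C$, such that $\{\bu_0+\bu_1,\bv_0+\bv_1,\bw_0+\bw_1\}$ is a fiber and
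$$|\nu_j\cdot\bu_1|,\ |\nu_j\cdot\bv_1|,\ |\nu_j\cdot\bw_1|<\mu/8\quad\text{for all }j.$$
\end{proposition}

\begin{proof}
Let $\bar a$ be the mean of the $a_i$ over $C$. Put $d_1=d-\lfloor\ba\cdot\bu_0/\bar a\rfloor$, and define $d_2,d_3$ likewise from $\bv_0,\bw_0$. These lengths are $(1-o(1))d$. Let $B(x)$ be the number of letters of $x$ outside $C$, and set
$$F(x)=1-(8/\mu)^4\sum_{j=1}^k\big((\nu_j\cdot\bu_1)^4+(\nu_j\cdot\bv_1)^4+(\nu_j\cdot\bw_1)^4\big).$$
It suffices to prove that $\E_x\,1_{B=0}\,F\tau>0$. Expanding the powers, we write $F$ as a sum of functions of at most four positions. Their maximum norms add up to at most $1+3\ell(8d/\mu)^4\leq d$.

We first estimate the mean with $K$ in place of $\tau$. Let $\E_C$ denote the mean over words whose letters are independent and uniform in $C$, with $K$ and $F$ defined by the same formulas. Let $\psi(t)$ be the mean of $e(t(a_i-\bar a)/M)$ over $i\in C$. By the choice of the lengths, the vector $\beta=\E_C\lambda/M$ is bounded. A change of variables gives
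$$dM^2\,\E_CK=\int\psi\Big(\frac{\xi_1}{\sqrt d}\Big)^{d_1}\psi\Big(\frac{\xi_2}{\sqrt d}\Big)^{d_2}\psi\Big(-\frac{\xi_1+\xi_2}{\sqrt d}\Big)^{d_3}e\Big(\frac{\xi\cdot\beta}{\sqrt d}\Big)\,d\xi,$$
where the integral is over $|\xi_1|,|\xi_2|\leq\Theta\sqrt d$.

By (i), each of the $8\Theta$ intervals contains $a_i$ for at least $r/(20\Theta)$ indices $i\in C$. Now $1-|\psi(t)|^2$ is the mean of $1-\cos(2\pi t(a_i-a_{i'})/M)$ over $i,i'\in C$. The pairs from the first and third intervals show that it is at least $c_0t^2$ for $|t|\leq\Theta$, with an absolute constant $c_0>0$. So the integrand is bounded in modulus by $\exp(-c_0(\xi_1^2+\xi_2^2)/3)$. Moreover, $\psi(t)=1-2\pi^2Vt^2+O(|t|^3)$, where $V\leq1$ is the variance of $a_i/M$ on $C$. On bounded sets the integrand therefore differs by $o(1)$ from
$$\exp\big(-2\pi^2V(\xi_1^2+\xi_2^2+(\xi_1+\xi_2)^2)\big).$$
It follows that $M^2\E_CK\geq2c_1/d$, with an absolute constant $c_1>0$.

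A sum of at most $d$ independent centered variables in $[-1,1]$ has fourth moment at most $3d^2$. So $\E_C|1-F|=O(\ell d^2/\mu^4)=o(1/d)$. Conditioning on the letters being distinct changes $M^2\E_CFK$ by $O(d^3/r)$, and it yields the uniform measure on $\{x\in\Omega\mid B(x)=0\}$. This set has measure at least $(1-2\delta)^{3d}\geq2^{-d}$ in $\Omega$. Hence
\begin{equation}\label{eq main}
M^2\,\E_x\,1_{B=0}\,FK\geq c_12^{-d}/d.
\end{equation}

To pass from $K$ to $\tau$, let $G=\sum_{n<h}(-1)^n\binom Bn$. Then $|1_{B=0}-G|\leq\binom Bh$. Each of $G$ and $\binom Bh$ is a signed sum of at most $2^{3d}$ indicator functions of at most $h$ positions. Also $\E_x\binom Bh\leq2^{3d}\delta^h\leq4^{-d}$. By (ii),
$$M^2|\E_x\,GF(\tau-K)|\leq d\,4^{-d},\qquad M^2\,\E_x\tbinom Bh(\tau+|K|)\leq(1+8\Theta^2)\,4^{-d}.$$
Since $|F|\leq d$, we obtain $M^2|\E_x\,1_{B=0}\,F(\tau-K)|=O(d\,4^{-d})$. For large $r$, this is smaller than the right side of \eqref{eq main}.
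\end{proof}

\begin{theorem}\label{Th numerical}
For every sufficiently large $r$, there is a numerical semigroup $\A$ of embedding dimension $r$ such that
$$\gamma(\A)>\log r-\log\log r-52.$$
\end{theorem}

\begin{proof}
Let $\A$ be generated by $a_1,\ldots,a_r$ divided by their greatest common divisor. The $a_i$ are distinct and lie in $(10M,11M]$, so these generators are minimal. Let $\prec_1,\ldots,\prec_k$ be any term orders, with $k\leq\log r-\log\log r-52$. Put $m=2^k+1$, so that $2km\leq\delta r$.

Choose weight vectors $\omega_j\in\R^r$ which order the finitely many $\bu\in\N^r$ with $|\bu|\leq2d$ strictly, and as $\prec_j$ does. After a small perturbation, the ratios $\omega_j(i)/a_i$ are distinct for each $j$. Let $S_1=[r]$. For $t\leq m$, let $T_t$ consist of the elements of $S_t$ with the largest and the smallest ratio, for each $j$, and put $S_{t+1}=S_t\setminus T_t$. Then $|T_t|\leq2k$, and $C=S_{m+1}$ has at least $(1-\delta)r$ elements.

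Subtracting a multiple of $\ba$ from $\omega_j$ changes neither the sets $T_t$ nor the order inside a fiber. So we may assume $\sum_{i\in C}\omega_j(i)=0$. Let $D_j^t=\max_{i\in T_t}|\omega_j(i)|>0$. By the choice of $T_t$,
\begin{equation}\label{eq D}
|\omega_j(i)|\leq2D_j^t\quad\text{for all }i\in S_t.
\end{equation}

There is $\bp_t\in\{0,\ldots,k\}^r$, supported in $T_t$, with $|\omega_j\cdot\bp_t|\geq D_j^t/2$ for all $j$. Indeed, choose its entries in $T_t$ independently and uniformly. Once all entries but one attaining $D_j^t$ are fixed, at most one value of that entry violates the $j$-th inequality. So the probability of some violation is at most $k/(k+1)$. Note that $|\bp_t|\leq2\ell^2$.

Since $m>2^k$, there are $t<t'$ such that $\omega_j\cdot\bp_t$ and $\omega_j\cdot\bp_{t'}$ have the same sign $\varepsilon_j$ for every $j$. Apply Proposition \ref{Prop complete} to the seed
$$\bu_0=10\ell^2\mu\,\bp_t,\qquad\bv_0=0,\qquad\bw_0=\mu\,\bp_{t'},$$
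with $\nu_j$ equal to $\omega_j/(2D_j^{t'})$ on $C$ and to $0$ elsewhere. We obtain a fiber $\{\bu,\bv,\bw\}$ with pairwise disjoint elements, and $|\bu|,|\bv|,|\bw|\leq2d$ by its construction.

Fix $j$, and write $D=D_j^t$ and $D'=D_j^{t'}$. By \eqref{eq D}, $D'\leq2D$. The $\omega_j$-weights of $\bu_1,\bv_1,\bw_1$ are less than $\mu D'/4$ in absolute value. Therefore
\begin{align*}
\varepsilon_j\,\omega_j\cdot(\bw-\bv)&>\mu D'/2-\mu D'/2=0,\\
\varepsilon_j\,\omega_j\cdot(\bu-\bw)&>5\ell^2\mu D-2\ell^2\mu D'-\mu D'/2\geq(\ell^2-1)\mu D\geq0.
\end{align*}
So $\bw$ lies between $\bu$ and $\bv$ in every one of the orders. By Lemma \ref{Lem obstruction}, they do not detect $I_\A$.
\end{proof}

The constant $52$ has not been optimized. The ideal of this semigroup has height $r-1$, so Theorem \ref{Th upper} and Corollary \ref{Cor height} complete the proof of our main result.

\begin{corollary}\label{Cor main}
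The maximum of $\gamma(\A)$ over all semigroups with $r$ generators is
$$\log r-\log\log r+O(1).$$
Its maximum over all semigroups whose ideal has height $c$ is $\log c-\log\log c+O(1)$. Both statements remain true if only numerical semigroups are allowed.
\end{corollary}

\section{A small example}\label{S5}

The matching in Lemma \ref{Lem rho} has maximum size, and every admissible partition contains a matching with one pair in each part. So that matching computes $m(s)$, and we obtain
$$\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\ \hline
\rho(k)&1&2&4&10&24&59&139&326&744&1687
\end{array}$$

For $k=3$ the blocks are $(+,+,-)$, $(+,-,+)$ and $(+,-,-)$, with one variable each. Call these variables $X_1,X_2,X_3$, and call the unlisted one $X_4$. The three orders of Theorem \ref{Th upper} are given by the matrices with rows
$$(\bg,\be_1,\be_2,\be_3),\qquad(\bg,\be_1,-\be_2,-\be_3),\qquad(\bg,-\be_1,\be_2,-\be_3).$$

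Take $\A=31\N+12\N+20\N+30\N$ and $\bg=(31,12,20,30)$. The first two reduced Gr\"obner bases are
\begin{align*}
\G_1&=\{X_1^2-X_2X_3X_4,\ X_2^5-X_4^2,\ X_3^3-X_4^2\},\\
\G_2&=\{X_1^2-X_2X_3X_4,\ X_3^3-X_2^5,\ X_4^2-X_2^5\}.
\end{align*}
They have two binomials in common. The monomials of degree $60$ are $X_2^5$, $X_3^3$ and $X_4^2$, and the smallest for $\prec_3$ is $X_3^3$. So $X_2^5-X_4^2\notin\G_3$. The monomials of degree $62$ are just $X_1^2$ and $X_2X_3X_4$. Thus $\G_1\cap\G_2\cap\G_3$ consists of the only indispensable binomial, $X_1^2-X_2X_3X_4$. Lemma \ref{Lem obstruction}, applied in degree $60$, shows that no two term orders suffice. Hence $\gamma(\A)=3$, and three is the exact worst case for four generators.

\end{document}
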